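\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\ot}{\otimes}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\dket}[1]{|#1\rangle\!\rangle}
\newcommand{\dbra}[1]{\langle\!\langle #1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}

\title{Realization of Arbitrary Process Matrices\\ on Time-Delocalized Subsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
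\maketitle

\begin{abstract}
\noindent
We determine which finite-dimensional processes with indefinite causal order can be realized on time-delocalized subsystems of an ordinary acyclic circuit. Wechs, Branciard and Oreshkov found such realizations for all unitary processes with three parties. We prove that every process matrix has one, for any number of parties and whether or not it has a unitary extension. The same holds for logically consistent classical processes and classical circuits. In general, the rest of the circuit has to be readjusted when a party changes its operation. We show that this can be avoided for a given set of parties if and only if every reduction of the process to this set is a quantum circuit with quantum control of causal order.
\end{abstract}

\section{Problem setting and main results}\label{sec:setting}

We consider $n$ parties, the $k$-th of which receives a quantum system $I_k$ and sends out a system $O_k$, together with a global past $P$ and a global future $F$. All systems are finite-dimensional complex Hilbert spaces with fixed orthonormal bases $\ket0,\ket1,\dots$. For $K\subseteq[n]=\{1,\dots,n\}$ put
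\[
I_K=\bigotimes_{k\in K}I_k,\qquad O_K=\bigotimes_{k\in K}O_k,\qquad N_K=I_K\ot O_K,\qquad d_K=\dim I_K .
\]
The index is dropped if $K=[n]$. Tensor factors are reordered, and identity operators omitted, when no confusion can arise. An operator $W:P\ot O\to F\ot I$ is equivalently described by the linear map
\begin{equation}\label{eq:G}
G:\LL(I,O)\to\LL(P,F),\qquad G(V)=\Tr_I\bigl[W(1_P\ot V)\bigr],
\end{equation}
which closes the loop formed by $W$ and $V$.

\begin{defn}\label{def:process}
The map $G$ is a \emph{process} if $(G\ot\mathrm{id})(V_1\ot\dots\ot V_n)$ is an isometry for all spaces $Z_k,Z_k'$ and all isometries $V_k:I_k\ot Z_k\to O_k\ot Z'_k$. The process is \emph{unitary} if $W$ is unitary.
\end{defn}

Taking swaps for the $V_k$ shows that $W$ is then an isometry. By Stinespring's theorem, the \emph{process matrices} of \cite{OCB,AFNB} are exactly the Choi matrices of the channels obtained from such $W$ by discarding a factor of $F$. Thus Definition~\ref{def:process} covers all process matrices, including those that come from no unitary process.

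We assume that $I_k$ and $O_k$ are copies of $\CC^{d_k}$ with $d_k\ge2$, and that the parties perform unitary operations $U_k$. As in \cite{WBO}, unequal dimensions and general instruments are reduced to this case by adding ancillas (see Subsection~\ref{sec:anc}). The symbol $U_K$ stands both for the tuple $(U_k)_{k\in K}$ and for its tensor product, and $U=U_{[n]}$.

Our aim is to decide when the cyclic circuit formed by $W,U_1,\dots,U_n$ is an acyclic circuit viewed in another decomposition into subsystems. To state this precisely, cut an acyclic circuit into two interlocking parts. The first part, a \emph{fragment} with $m$ steps, is an operator
\[
R=R_m\cdots R_1:\ X=X_1\ot\dots\ot X_m\ \to\ X'=X_1'\ot\dots\ot X'_m,
\]
where the gates $R_t:M_{t-1}\ot X_t\to M_t\ot X_t'$ are isometries and $M_0=M_m=\CC$. The second part, an \emph{environment} $B$, consists of isometries
\[
B_t:X'_t\ot E_t\to X_{t+1}\ot E_{t+1},\qquad 0\le t\le m,
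\]
where $X_0'=X_{m+1}=\CC$, $E_0=P$, and $E_{m+1}=F\ot\Omega$ for an auxiliary space $\Omega$. We call $M_t$ and $E_t$ the memories. For $Z\in\LL(X,X')$ define $B[Z]:P\to F\ot\Omega$ by linear extension of
\begin{equation}\label{eq:insert}
B[Z_1\ot\dots\ot Z_m]=B_mZ_mB_{m-1}\cdots B_1Z_1B_0 .
\end{equation}
In particular, $B[R]=B_mR_m\cdots R_1B_0$ is the whole circuit. A \emph{time-delocalized subsystem} \cite{O} is a factor in an arbitrary tensor decomposition of $X$ or $X'$.

\begin{defn}\label{def:real}
A \emph{realization of $G$ on time-delocalized subsystems} consists of an environment $B$ and unitaries $J:X\to I\ot Y$, $J':X'\to O\ot Y'$, all independent of $U$, and of fragments $R(U)$ on fixed spaces, such that the operators
\[
A_{oi}(U)=(\bra o\ot1_{Y'})\,J'R(U)J^*\,(\ket i\ot1_Y)
\]
satisfy
\begin{equation}\label{eq:real}
B\bigl[J'^*\bigl(V\ot A_{oi}(U)\bigr)J\bigr]=\bra oU\ket i\;G(V)\ot\ket0
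\end{equation}
for all $U$, all basis vectors $\ket i\in I$, $\ket o\in O$, and all $V\in\LL(I,O)$.
\end{defn}

This is the notion of \cite{WBO,WO}. Indeed, let $\mathbf K(U)$ be the tensor product of all gates of the circuit, let $\mathbf J=J\ot J'$, and let $\mathbf E$ consist of $Y$, $Y'$ and the intermediate memories. Then \eqref{eq:real} lists the matrix elements of the identity
\begin{equation}\label{eq:WO}
\Tr_{\mathbf E}\bigl[\mathbf J\,\mathbf K(U)\,\mathbf J^*\bigr]=W\ot U_1\ot\dots\ot U_n\ot\ket0 .
\end{equation}
This is the form used in \cite{WO}, with the past and the future left open. It says that, after the change of subsystems and the contraction of the extra wires, one copy of each $U_k$ remains, connected to $W$.

\begin{defn}\label{def:robust}
Let $S\subseteq[n]$ and $D=[n]\setminus S$. A realization is \emph{robust for $S$} if
\begin{equation}\label{eq:robust}
J'R(U)J^*=U_S\ot A(U_D),
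\end{equation}
where $A(U_D):I_D\ot Y\to O_D\ot Y'$ does not depend on $U_S$.
\end{defn}

Thus the parties in $S$ may change their operations while everything else is kept as it is. Every realization is robust for $S=\varnothing$.

Our first result says that Definition~\ref{def:real} excludes no process, even if the circuit has only black-box access to the operations and their inverses.

\begin{thm}\label{thm:all}
Every process has a realization on time-delocalized subsystems. It can be chosen so that
\[
R(U)=\bigotimes_{k\le n}R^{(k)}(U_k),\qquad J=J'=\bigotimes_{k\le n}J_k,
\]
where $R^{(k)}(U_k)$ is a tensor product of two identity gates and of $2d+5$ gates equal to $U_k$ or $U_k^*$, and $J_k$ acts only on the wires of $R^{(k)}$.
\end{thm}

This realization is robust for no party. To describe the robust ones, we use the directed acyclic graph $Q_S$ whose vertices are the subsets of $S$ and whose arrows are $K\to K\cup\{k\}$ with $k\in S\setminus K$. Write $\dket V=\sum_i\ket i\ot V\ket i$. The \emph{Gram operator} of a linear map $\Gamma:\LL(I_S,O_S)\to\LL(P,F)$ is the operator $w\ge0$ on $P\ot N_S$ given by
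\begin{equation}\label{eq:gram}
(1_P\ot\dbra{V'})\,w\,(1_P\ot\dket V)=\Gamma(V')^*\Gamma(V).
\end{equation}
Up to transposition, it is the process matrix with $F$ traced out. Suppose that each arrow $K\to K\cup\{k\}$ carries an operator $w_{K,k}\ge0$ on $P\ot N_K\ot I_k$. Put $\inn(\varnothing)=1_P$, $\out(S)=w$, and
\[
\inn(K)=\sum_{k\in K}w_{K\setminus\{k\},k}\ot1_{O_k}\ \ (K\ne\varnothing),\qquad
\out(K)=\sum_{k\in S\setminus K}\Tr_{I_k}w_{K,k}\ \ (K\ne S).
\]

\begin{defn}\label{def:qcqc}
The family $(w_{K,k})$ is a \emph{flow} for $\Gamma$ if $\inn(K)=\out(K)$ at every vertex of $Q_S$. If a flow exists, $\Gamma$ is a \emph{quantum circuit with quantum control of causal order} (QC-QC).
\end{defn}

This class was introduced in \cite{WDAB}, where it is characterized by these equations. For $S=\varnothing$, a QC-QC is just an isometry $P\to F$. The \emph{reductions} of a process $G$ to $S$ are the processes $V_S\mapsto G(V_S\ot U_D)$, one for each tuple $U_D$ of unitaries.

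\begin{thm}\label{thm:robust}
A process has a realization that is robust for $S$ if and only if all its reductions to $S$ are QC-QCs.
\end{thm}

\begin{cor}\label{cor}
$(i)$ A process has a realization that is robust for all parties if and only if it is a QC-QC.

$(ii)$ Every process has a realization that is robust for any one prescribed party.

$(iii)$ Every unitary process has a realization that is robust for any two prescribed parties.

$(iv)$ The numbers one in $(ii)$ and two in $(iii)$ cannot be increased.
\end{cor}

The problem also has a classical version. Let $I_k=O_k$, $P$, $F$ be finite sets. A conditional probability distribution $W(i,\phi\,|\,o,p)$ is a \emph{logically consistent classical process} \cite{BW} if
\begin{equation}\label{eq:cons}
\sum_{i\in I,\ \phi\in F}W(i,\phi\,|\,f(i),p)=1
\end{equation}
for all $p\in P$ and all products $f=f_1\times\dots\times f_n$ of maps $f_k:I_k\to O_k$. A \emph{realization on time-delocalized variables} is given by Definition~\ref{def:real} with stochastic matrices as gates, permutation matrices as $U_k,J,J'$, and trivial $\Omega$.

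\begin{thm}\label{thm:classical}
Every logically consistent classical process has a realization on time-delocalized variables.
\end{thm}

Section~\ref{sec:comments} compares these results with earlier work and comments on the definitions. The proofs are in Section~\ref{sec:proofs}: Theorem~\ref{thm:all} in Subsection~\ref{sec:exist}, the two directions of Theorem~\ref{thm:robust} and Corollary~\ref{cor} in Subsections~\ref{sec:suff} and~\ref{sec:nec}, and Theorem~\ref{thm:classical} in Subsection~\ref{sec:class}.

\section{Motivation and comments}\label{sec:comments}

\subsection{Motivation and related work}

Process matrices describe parties that obey quantum theory locally but are not placed in a global causal order \cite{OCB}; see \cite{review} for a survey. A central question of the subject is which of them can occur in standard quantum theory. It arises already for the quantum switch \cite{CDPV}. It is sharper for processes that violate causal inequalities, such as the bipartite process of \cite{OCB} and the tripartite Lugano process \cite{BW}. The latter has a unitary extension and the former does not \cite{AFNB}.

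Oreshkov \cite{O} introduced time-delocalized subsystems to give this question a precise meaning. He obtained realizations for processes based on coherent control of the times of the operations, for all unitary bipartite processes, and for a class of isometric extensions of bipartite processes. Gu\'erin and Brukner \cite{GB} showed that, in a unitary process with any number of parties, one party can be placed on time-delocalized subsystems of the reduced process. That reduced process need not be a circuit.

The closest result is due to Wechs, Branciard and Oreshkov \cite[Proposition~1]{WBO}, who realized all unitary tripartite processes and treated the Lugano process classically. In their circuit two parties act through controlled gates, and the other gates depend on the operation of the third party. Their proof rests on the classification of unitary bipartite processes \cite{BLO,YQSM}, which ties it to three parties and to unitarity. Wechs and Oreshkov \cite{WO} gave the formulation \eqref{eq:WO} and left open which quantum or classical processes are realizable.

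Theorems~\ref{thm:all} and~\ref{thm:classical} answer this question. Corollary~\ref{cor}$(iii)$ extends the tripartite theorem to all $n$. To our knowledge, no realization was known for general unitary processes with four parties, or for the process of \cite{OCB}. In particular, realizability does not imply the purification postulate of \cite{AFNB}.

\subsection{Related realization concepts}

Every process matrix can be simulated with postselection; see \cite{AGB} and the references there. Our circuits are deterministic. Changes of subsystems are also studied in \cite{KLGF}. There the process matrix itself is conjugated and the parties are redefined, whereas \eqref{eq:WO} keeps both $W$ and the operations.

Stricter concepts lead to no-go theorems. Purves and Short \cite{PS} showed that circuits in which every laboratory is entered once, under coherent control, violate no causal inequality. Salzger and Vilasini \cite{SV} showed that the protocols in a fixed spacetime obeying their closed-laboratory conditions, Acting Once and Local Order, behave exactly as QC-QCs. Corollary~\ref{cor}$(i)$ reaches the same class from another hypothesis. Its sufficiency part is essentially the circuit construction of \cite{WDAB} combined with the controlled swaps of \cite{O}. Its necessity part allows arbitrary unitaries $J,J'$ and assumes no vacuum state, message count or time of action. The time of action is constructed in the proof.

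The circuits of Theorem~\ref{thm:all} call each operation many times, so they do not contradict \cite{PS,SV}. We do not claim that they violate causal inequalities with laboratories that are closed in spacetime. Rather, Theorem~\ref{thm:all} shows that a principle which excludes some process matrices must ask for more than Definition~\ref{def:real}, and Theorem~\ref{thm:robust} identifies what one such requirement selects.

\subsection{Further comments}

\subsubsection{About ancillas and general instruments}\label{sec:anc}

Any instrument is implemented by a unitary $U_k:I_k\ot Z_k\to O_k\ot Z_k'$ followed by a measurement of $Z'_k$. Here $\dim I_k$ and $\dim O_k$ may differ. The map $G\ot\mathrm{id}$ is again a process, with local spaces $I_k\ot Z_k$ and $O_k\ot Z'_k$, past $P\ot Z$ and future $F\ot Z'$. It is unitary if $G$ is, and our theorems apply to it. Its operator is $W$ tensored with identity wires for the ancillas. Contracting these wires gives \eqref{eq:WO} with the ancillas of $U_k$ as open wires of the circuit, as in \cite{WBO}. The classical case is handled in the same way.

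The criterion in Corollary~\ref{cor}$(i)$ does not depend on the ancillas. The Gram operator of $G\ot\mathrm{id}$ is $w\ot\bigotimes_j\Phi_j\ot1_{Z'}$, where $\Phi_j=\dket1\dbra1$ acts on the two copies of $Z_j$. A flow for $G$ gives the flow $w_{K,k}\ot\bigotimes_{j\in K\cup\{k\}}\Phi_j\ot1$ for $G\ot\mathrm{id}$. Conversely, one traces out all ancillas and divides by $\dim Z\cdot\dim Z'_K$.

\subsubsection{About the cancellation behind Theorem~\ref{thm:all}}

Let a control wire, prepared in $\ket0$, pass through the fragment at two times. Let the environment apply $\sum_c\ket c\bra c\ot\Gamma_c$ in between. Only the branch $\Gamma_0$ is ever run. Inserting the swap $\sigma$ of the two passages into \eqref{eq:insert} closes a loop, as in postselected teleportation \cite{CDPV,AGB}, and gives $\sum_c\Gamma_c$. Hence the complementary projections $(1+\sigma)/2$ and $(1-\sigma)/2$ give
\[
\Gamma_0+\tfrac12\sum_{c\ne0}\Gamma_c\qquad\text{and}\qquad-\tfrac12\sum_{c\ne0}\Gamma_c .
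\]
We let these projections decide which of two copies of $U_k$ is the operation of party $k$. The loop terms cancel as long as the two copies agree. When one copy is replaced by a test operator $V_k$, they survive, and they can be chosen to produce $G(V)$.

\subsubsection{About weaker forms of robustness}

The necessity part of Theorem~\ref{thm:robust} uses only the relations \eqref{eq:N1} and \eqref{eq:N2} below. The first is linear in the map $x\mapsto U_S^*xU_S$ and real analytic in $U_S$. It is therefore enough to assume \eqref{eq:robust} for $U_S$ in a nonempty open set, or in a suitable finite set. Thus robustness under small perturbations already forces the QC-QC form.

Noisy gates do not help either. Suppose that the gates are channels, that the conjugated fragment is the product of the unitary channel $U_S$ and a channel independent of $U_S$, and that the process is reproduced as a channel. Dilate the second factor and the gates of the environment, and release the dilating systems at the last step. Then \eqref{eq:N1} and \eqref{eq:N2} hold again.

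\section{Realizability criteria}\label{sec:proofs}

\subsection{Existence of realizations: Proof of Theorem \ref{thm:all}}\label{sec:exist}

\subsubsection{Preliminary statements}

All our realizations are obtained from the following observation.

\begin{lemma}\label{lem:split}
Suppose that $J'R(U)J^*=U\ot A(U)$ and that environments $B(U)$ on fixed spaces satisfy
\begin{equation}\label{eq:split}
B(U)\bigl[J'^*\bigl(V\ot A(U)\bigr)J\bigr]=G(V)\ot\ket0
\end{equation}
for all $U$ and all $V=V_1\ot\dots\ot V_n$. If $B(U)$ does not depend on $U$, these data are a realization of $G$. If $A(U)$ and $B(U)$ depend only on $U_D$, then $G$ has a realization that is robust for $S=[n]\setminus D$.
\end{lemma}

\begin{proof}
By linearity, \eqref{eq:split} holds for all $V$. Since $A_{oi}(U)=\bra oU\ket iA(U)$, the first claim follows. For the second, make each gate $B_t(U)$ an additional step of the fragment, during which the memory of the fragment is idle. Append the input space of this gate to $Y$ and its output space to $Y'$. The new environment only passes wires from one step to another, so it is fixed. The operator $A(U)$ is replaced by $A(U)\ot\bigotimes_tB_t(U)$, and the left-hand side of \eqref{eq:split} is unchanged.
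\end{proof}

We also need two standard facts about isometries.

\begin{lemma}\label{lem:iso}
$(a)$ If linear maps $a:\Lambda\to\Lambda_1$ and $b:\Lambda\to\Lambda_2$ satisfy $a^*a=b^*b$, then there is an isometry $L:\Lambda_1\to\Lambda_2\ot\Lambda_1$ with $La=b\ot\ket0$.

$(b)$ If $\dim\Lambda_1\le\dim\Lambda_2$, then every contraction $\Theta:\Lambda_1\to\Lambda_2$ is the mean of two isometries.
\end{lemma}

\begin{proof}
$(a)$ The formula defines an isometry on the range of $a$, and the target is large enough to extend it. $(b)$ Write $\Theta=L|\Theta|$ with an isometry $L$, and take $L\bigl(|\Theta|\pm\mathrm i(1-|\Theta|^2)^{1/2}\bigr)$.
\end{proof}

Put $u_k=d_k^{-1/2}\dket{U_k}$ and $v_k=d_k^{-1/2}\dket{V_k}$, and let $u_K,v_K\in N_K$ be their tensor products. The vectors $u_k$ have norm one. Define $g:P\ot N\to F$ by $g(\psi\ot v)=G(V)\psi$. If $z=\sum_i\ket i\ot z_i$ with $z_i\in P\ot O$, then $gz=\sqrt d\sum_i\bra iWz_i$. Hence
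\begin{equation}\label{eq:norm}
\|g\|\le d .
\end{equation}

\medskip\noindent\emph{Exchange fragments.}
Fix $D\subseteq[n]$, $S=[n]\setminus D$, and an integer $\ell\ge1$. Let $C=\CC^{2\ell+1}$. To each $k\in D$ we assign a fragment with an early and a late step. The early step applies $1_C\ot U_k\ot U_k$ to a control wire and two target wires. The late step applies $1_C$ to a control wire. Let $\sigma_k$ swap the early and the late control wire, let $\tau_k$ swap the two targets, and set
\begin{equation}\label{eq:J}
J_k=J_k'=\frac{1+\sigma_k}2\ot1+\frac{1-\sigma_k}2\ot\tau_k .
\end{equation}
This is a self-adjoint unitary commuting with the fragment. In its codomain we take the first target as $I_k$ (respectively $O_k$) and the remaining wires as $Y_k$ (respectively $Y'_k$). The conjugated fragment is $U_k\ot A_k$ with $A_k=U_k\ot1_{C\ot C}$. For any $V_k$, with the controls written first,
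\begin{equation}\label{eq:test}
J_k(V_k\ot A_k)J_k=1\ot V_k\ot U_k+\frac{\sigma_k-1}2\ot(V_k\ot U_k-U_k\ot V_k).
\end{equation}

We connect these fragments as follows. Each early control is prepared in $\ket0$, and each target is the second half of a pair prepared in $d_k^{-1/2}\dket1$. After the early step, the systems present are the controls and $\hat P=P\ot N_D\ot N_D$. To them we apply an operator
\begin{equation}\label{eq:middle}
\Gamma=\sum_{c\in\{0,\dots,2\ell\}^D}\ket c\bra c\ot\Gamma_c,\qquad
\Gamma_c:\hat P\to\hat F=F\ot N_D\ot N_D\ot\Omega_1 ,
\end{equation}
where $\Omega_1$ is an auxiliary space. The controls are then sent to the late step. We do not require $\Gamma$ to be an isometry, since \eqref{eq:insert} makes sense for arbitrary linear gates.

Define $h:P\ot N_S\ot N_D\to F\ot N_D\ot N_D$ and, for $T\subseteq D$, $\kappa_T:N_D\ot N_D\to N_D$ by
\begin{align}
h(\psi\ot x\ot y)&=g(\psi\ot x\ot y)\ot u_D\ot u_D-g(\psi\ot x\ot u_D)\ot y\ot u_D,\label{eq:h}\\
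\kappa_T&=\bigotimes_{k\in T}\bigl(1_{N_k}\ot\bra{u_k}\bigr)\ot\bigotimes_{k\in D\setminus T}\bigl(\bra{u_k}\ot1_{N_k}\bigr).\label{eq:kappa}
\end{align}
Put $\Theta_T=(h\kappa_T)\ot\ket0:\hat P\ot N_S\to\hat F$. These operators depend only on $G$ and $U_D$, and $\|\Theta_T\|\le2d$ by \eqref{eq:norm}. Let $\supp c=\{k\in D:c_k\ne0\}$.

\begin{lemma}\label{lem:exchange}
Let $V=V_1\ot\dots\ot V_n$. Suppose that
\begin{equation}\label{eq:branches}
\Gamma_0=G(V_S\ot U_D)\ot1_{N_D\ot N_D}\ot\ket0,\qquad
\sum_{\supp c=T}\Gamma_c\,\xi=2^{|T|}\,\Theta_T(\xi\ot v_S)
\end{equation}
for all nonempty $T\subseteq D$ and all $\xi\in\hat P$. Then inserting the operators \eqref{eq:test}, $k\in D$, in place of the exchange fragments yields the map
\begin{equation}\label{eq:result}
\psi\mapsto\ket0\ot G(V)\psi\ot u_D\ot u_D\ot\ket0 .
\end{equation}
\end{lemma}

\begin{proof}
For an operator $\Xi$ on the two control wires of one party, let
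\[
\chi_j(\Xi)=(\bra j\ot1)\,\Xi\,(\ket0\ot\ket j)\in C .
\]
Inserting $\bigotimes_{k\in D}(\Xi_k\ot V'_k\ot V''_k)$ gives
\[
\psi\mapsto\sum_c\Bigl(\bigotimes_{k\in D}\chi_{c_k}(\Xi_k)\Bigr)\ot\Gamma_c(\psi\ot v'_D\ot v''_D).
\]
For product operators $\Xi_k$ this is \eqref{eq:insert}, and the general case follows by linearity. We have $\chi_j(1)=\delta_{j0}\ket0$ and $\chi_j(\sigma_k)=\ket0$. Therefore only the first term of \eqref{eq:test} contributes when $c_k=0$, and only the second, with the factor $1/2$, when $c_k\ne0$. The result is
\begin{equation}\label{eq:sum}
\ket0\ot\sum_{T\subseteq D}2^{-|T|}\sum_{\supp c=T}\Gamma_c(\psi\ot\eta_T),
\end{equation}
where
\[
\eta_T=\bigotimes_{k\in T}(v_k\ot u_k-u_k\ot v_k)\ot\bigotimes_{k\in D\setminus T}(v_k\ot u_k).
\]
Writing $\lambda_k=\langle u_k,v_k\rangle$, we get from \eqref{eq:kappa}
\[
\kappa_T\eta_T=\bigotimes_{k\in T}(v_k-\lambda_ku_k)\ot\bigotimes_{k\in D\setminus T}\lambda_ku_k,
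\qquad
\sum_{T\ne\varnothing}\kappa_T\eta_T=v_D-\Bigl(\prod_{k\in D}\lambda_k\Bigr)u_D .
\]
The expression \eqref{eq:h} vanishes at $y=u_D$. By \eqref{eq:branches}, the sum in \eqref{eq:sum} thus equals
\[
\Bigl(g(\psi\ot v_S\ot u_D)\ot v_D\ot u_D+h(\psi\ot v_S\ot v_D)\Bigr)\ot\ket0
=g(\psi\ot v)\ot u_D\ot u_D\ot\ket0 .\qedhere
\]
\end{proof}

The next lemma supplies the branch $c=0$ from black boxes. It combines the postselected simulation of a process \cite{AGB} with oblivious amplitude amplification \cite{BCCKS}.

\begin{lemma}\label{lem:amp}
There is an environment $B^0$ with $2d+1$ steps, independent of $U$, such that $B^0[U\ot U^*\ot U\ot\dots\ot U^*\ot U]=G(U)\ot\ket0$ for all $U$.
\end{lemma}

\begin{proof}
Let $\theta=\pi/(4d+2)$, so that $\|g\|\sin\theta<1$. Let $\Lambda=P\ot N\ot\CC^{1+\dim F}$, with $U$ acting on the factor $O$. Choose an isometry $\iota$ from $F$ into the orthogonal complement of $P\ot N\ot\ket0$. Define isometries $a:P\to\Lambda$ and $b:F\to\Lambda$ by
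\[
a\psi=\psi\ot d^{-1/2}\dket1\ot\ket0,\qquad
b=\sin\theta\;g^*\ot\ket0+\iota\,(1-\sin^2\theta\;gg^*)^{1/2}.
\]
Then $b^*Ua=\sin\theta\;G(U)$. For a unit vector $\psi$ put $\alpha=Ua\psi$ and $\beta=bG(U)\psi$. Since $G(U)$ is an isometry, these are unit vectors with
\[
bb^*\alpha=\sin\theta\;\beta,\qquad Uaa^*U^*\beta=\sin\theta\;\alpha .
\]
Write $\alpha=\cos\theta\;\gamma+\sin\theta\;\beta$, where $\gamma$ is a unit vector with $b^*\gamma=0$. On the real plane spanned by $\gamma$ and $\beta$, the operators $1-2bb^*$ and $U(2aa^*-1)U^*$ are the reflections fixing $\gamma$ and $\alpha$, respectively. Their product is the rotation by $2\theta$. As $(2d+1)\theta=\pi/2$, we obtain
\[
\bigl(U(2aa^*-1)U^*(1-2bb^*)\bigr)^dUa=b\,G(U).
\]
As the last gate take an isometry $L$ with $Lb=1_F\ot\ket0$, which exists by Lemma~\ref{lem:iso}$(a)$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:all}}

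Take $D=[n]$, so that $u_D=u$. Between the early and the late step of the exchange fragment of party $k$, place $2d+1$ steps with the gates $U_k,U_k^*,\dots,U_k$. Add the gates $U_k^*\ot U^*_k$ to the late step. The new wires are included in $Y_k,Y'_k$, and the new gates in $A_k$. The fragment now has the stated form. We construct, for each $c$, a fixed environment $B^c$ from $\hat P$ to $\hat F$ for the $2d+1$ middle steps. The space $\Omega_1$ is taken large enough for all isometries below to exist.

For $c=0$ use Lemma~\ref{lem:amp} and leave $N\ot N$ idle. This gives the operator $\Gamma_0$ in \eqref{eq:branches}.

For $c\ne0$ send half of a maximally entangled pair through each middle step. Exchanging the two factors of $\dket{U^*}$ gives the complex conjugate of $\dket U$, so this prepares the vector
\[
\zeta=u^{\ot(d+1)}\ot\bar u^{\ot d}.
\]
The operator \eqref{eq:h} is linear in each of two copies of $u$, and \eqref{eq:kappa} is linear in one copy of $\bar u$. The remaining $d-1$ copies of $u$ and of $\bar u$ can be contracted in pairs to $\langle u,u\rangle=1$. Hence there are linear maps $\hat\Theta_T$, independent of $U$ and $\ell$, with $\Theta_T\xi=\hat\Theta_T(\xi\ot\zeta)$. Choose $\ell\ge\max_T\|\hat\Theta_T\|$. By Lemma~\ref{lem:iso}$(b)$, for $T\ne\varnothing$ we have
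\[
\ell^{-|T|}\hat\Theta_T=\tfrac12(L_T^++L_T^-)
\]
with fixed isometries $L_T^\pm$ into $\hat F$. There are $(2\ell)^{|T|}$ tuples $c$ with support $T$. Let the last gate of $B^c$ be $L_T^+$ for half of them and $L_T^-$ for the other half. The resulting operators $\Gamma_c$ satisfy \eqref{eq:branches}.

Now take the direct sum of the environments $B^c$, whose memories are the direct sums over $c$ of their memories. This is a fixed environment for the middle steps, and it produces the operator \eqref{eq:middle}. By Lemma~\ref{lem:exchange} we obtain \eqref{eq:result}. Finally, send the two factors $O_k$ of $\hat F$ through the gates $U_k^*\ot U_k^*$ of the late step. They turn $u\ot u$ into a fixed unit vector, which a fixed unitary takes to $\ket0$. Thus \eqref{eq:split} holds with an environment independent of $U$, and Lemma~\ref{lem:split} completes the proof. \qed

\subsection{Sufficient condition for robust realizability}\label{sec:suff}

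Here we prove the sufficiency part of Theorem~\ref{thm:robust}. The parties in $D$ receive exchange fragments. The parties in $S$ receive fragments that apply their operation once, on request, in the manner of \cite{O,WDAB}.

Let $s=|S|$. The fragment of $k\in S$ has $s$ steps and a memory bit $\mu$, which is initially $0$ and is released with the last output. At step $t$ it receives a request bit $b$ and a target $x\in\CC^{d_k}$, and applies
\begin{equation}\label{eq:request}
\ket{\mu,b}\ot x\mapsto\ket{\max(\mu,b),\,(1+\mu)b}\ot U_k^{\varepsilon}x .
\end{equation}
Here $\varepsilon=1$ if $\mu=0$ and either $b=1$ or $t=s$, and $\varepsilon=0$ otherwise. The four pairs $(\mu,b)$ have distinct images, so the gate is an isometry.

On a request string $\mathbf b=(b_1,\dots,b_s)$, the fragment applies $U_k$ to exactly one target, say to number $t(\mathbf b)$, and outputs a string $\rho(\mathbf b)$. The map $\rho$ is injective. Let $J_k$ swap the targets $1$ and $t(\mathbf b)$ conditionally on $\ket{\mathbf b}$. Let $J'_k$ do the same conditionally on $\ket{\rho(\mathbf b)}$, and nothing on the other strings. With the first target as $I_k$ and $O_k$, the conjugated fragment is $U_k\ot A_k$, where $A_k=\sum_{\mathbf b}\ket{\rho(\mathbf b)}\bra{\mathbf b}\ot1$ is fixed. Moreover, for arbitrary $V_k$ the operator $J_k'^*(V_k\ot A_k)J_k$ is the product of the gates \eqref{eq:request} with $V_k$ in place of $U_k$. Denote the tensor product of these operators over $k\in S$ by $R_S(V_S)$.

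\begin{lemma}\label{lem:flow}
For every QC-QC $\Gamma:\LL(I_S,O_S)\to\LL(P,F)$ there is an environment $B$ such that $B[R_S(V_S)]=\Gamma(V_S)\ot\ket0$ for all product operators $V_S$. Its spaces depend only on the dimensions of $P$, $F$ and the $I_k$.
\end{lemma}

\begin{proof}
For $s=0$ take the single gate $\Gamma$. Let $s\ge1$, and let $(w_{K,k})$ be a flow. For $1\le t\le s$ put
\[
E_t=\bigoplus_{|K|=t-1,\ k\in S\setminus K}P\ot N_K\ot I_k .
\]
Let $\ket{k,i}\in X_t$ be the basis vector in which party $k$ gets the request $1$ and the target $\ket i$, while all other entries are $0$. Let $\iota_k:O_k\to X'_t$ be the analogous embedding on the output side. For $t=s$ it also sets all released memory bits to $1$. Define
\begin{align*}
a_t&:\bigoplus_{|K|=t-1}P\ot N_K\to E_t\ot X_t, & a_tz&=\sum_{K,k,i}w_{K,k}^{1/2}(z_K\ot\ket i)\ot\ket{k,i},\\
a'_t&:\bigoplus_{|K|=t}P\ot N_K\to E_t\ot X'_t, & a'_tz&=\sum_{K,k}(w_{K,k}^{1/2}\ot\iota_k)\,z_{K\cup\{k\}} .
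\end{align*}
In both sums $|K|=t-1$, and the term indexed by $(K,k)$ lies in the corresponding summand of $E_t$. Then
\[
a_t^*a_t=\bigoplus_{|K|=t-1}\out(K),\qquad a_t'^*a'_t=\bigoplus_{|K|=t}\inn(K).
\]
By the flow equations, $B_0=a_1$ is an isometry. By the same equations and Lemma~\ref{lem:iso}$(a)$, there are isometries with
\[
B_ta'_t=a_{t+1}\ot\ket0\quad(1\le t<s),\qquad B_sa_s'(\psi\ot\dket{V_S})=\Gamma(V_S)\psi\ot\ket0 .
\]
The additional registers are carried along and collected in $\Omega$.

Let $\ket K$ be the state of the memory bits in which exactly the parties in $K$ have $\mu=1$. We claim that the state before step $t$ is $\sum_{|K|=t-1}\ket K\ot a_t(\psi\ot\dket{V_K})$. This is clear for $t=1$. For $k\notin K$, the gates \eqref{eq:request} take $\ket K\ot\ket{k,i}$ to $\ket{K\cup\{k\}}\ot\iota_kV_k\ket i$. For $t=s$, note that $k$ is the only party with $\mu=0$, and that the memory bits are already counted in $\iota_k$. So the state after step $t$ is $\sum_{|K|=t}\ket K\ot a'_t(\psi\ot\dket{V_K})$. Applying $B_t$ gives the claim for $t+1$ or, if $t=s$, the assertion of the lemma.
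\end{proof}

Assume now that all reductions of $G$ to $S$ are QC-QCs. Place the $s$ steps of the request fragments between the early and the late step of the exchange fragments. Take $\ell=2d$, and choose $\Omega_1$ so that $\dim\hat F\ge\dim(\hat P\ot N_S)$.

Fix $U_D$. Define $\Gamma_0(V_S)$ by the first formula in \eqref{eq:branches}. It is a QC-QC, because a flow for the reduction can be tensored with $1_{N_D\ot N_D}$. For $T\ne\varnothing$ write the contraction $\ell^{-|T|}\Theta_T$ as the mean of two isometries $L^\pm_T$, and set
\[
\Gamma_c(V_S)\xi=L_T^\pm(\xi\ot v_S),\qquad \supp c=T,
\]
using each sign for half of these $c$. Then \eqref{eq:branches} holds for every $V_S$.

For $c\ne0$ the Gram operator of $\Gamma_c$ is $d_S^{-1}1$. A flow for it is obtained by putting $w_{K,k}=d_{K\cup\{k\}}^{-1}1$ along one path from $\varnothing$ to $S$, and zero elsewhere. Hence $\Gamma=\sum_c\ket c\bra c\ot\Gamma_c$ is a QC-QC, its flow being the direct sum of the flows of the $\Gamma_c$.

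Implement $\Gamma$ by Lemma~\ref{lem:flow} and apply Lemma~\ref{lem:exchange}. A final unitary, depending on $U_D$, takes $u_D\ot u_D$ to $\ket0$, so \eqref{eq:split} holds. All spaces are fixed, and both $A=\bigotimes_kA_k$ and the environment depend only on $U_D$. By Lemma~\ref{lem:split}, $G$ has a realization that is robust for $S$.

\subsection{Robust criterion: Proof of Theorem \ref{thm:robust}}\label{sec:nec}

\subsubsection{Preliminary statements}

The first lemma says that an invariant algebra splits into a part that contains a given subsystem and a part that commutes with it.

\begin{lemma}\label{lem:alg}
Let $r\ge2$, and let $\cC\subseteq\LL(\CC^r)\ot\LL(Y)$ be a unital $*$-subalgebra that is invariant under conjugation by all unitaries on $\CC^r$. Then there is a central projection $p\in\cC$ such that $p\,\LL(\CC^r)\subseteq\cC$ and $(1-p)\cC$ commutes with $\LL(\CC^r)$.
\end{lemma}

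\begin{proof}
Under conjugation, $\LL(\CC^r)$ is the sum of two inequivalent irreducible representations, the scalars and the traceless matrices $\mathfrak{sl}_r$. Hence
\[
\cC=(1\ot\cD)\oplus(\mathfrak{sl}_r\ot\cJ)
\]
for some subspaces $\cD,\cJ\subseteq\LL(Y)$. Both are closed under adjoints, and $\cD\cJ+\cJ\cD\subseteq\cJ$. For $x,y\in\cJ$ the algebra $\cC$ contains
\[
(\ket0\bra1\ot x)(\ket1\bra0\ot y)=r^{-1}1\ot xy+(\ket0\bra0-r^{-1}1)\ot xy ,
\]
so $xy\in\cD\cap\cJ$. Thus $\cJ$ is a finite-dimensional $*$-algebra of operators. Its unit $e$ is a projection, possibly zero, and $e=e^2\in\cD\cap\cJ$. For $x\in\cD$ we have $ex,xe\in\cJ$, whence $ex=exe=xe$. The projection $p=1\ot e$ has the required properties.
\end{proof}

Next we express the causality of an environment $B$ algebraically. Let $\cX_t=\LL(X_1\ot\dots\ot X_t)$ and $\cX'_t=\LL(X'_1\ot\dots\ot X'_t)$, regarded as subalgebras of $\LL(X)$ and $\LL(X')$. For $1\le t\le m+1$ and $Z:X_1\ot\dots\ot X_t\to X'_1\ot\dots\ot X'_{t-1}$, define $B^{(t)}[Z]:P\to E_t$ by linear extension of
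\[
B^{(t)}[Z_1\ot\dots\ot Z_{t-1}\ot\bra x]=\bra xB_{t-1}Z_{t-1}\cdots Z_1B_0 .
\]
The maps $b\mapsto Z'^*bZ$, with $Z$ and $Z'$ running over matrix units, form a basis of the space of linear maps $\cX'_{t-1}\to\cX_t$. So there is a unique linear map $\omega_t$ from this space to $\LL(P)$ such that
\begin{equation}\label{eq:omega}
\omega_t(b\mapsto Z'^*bZ)=B^{(t)}[Z']^*\,B^{(t)}[Z]\qquad\text{for all }Z,Z'.
\end{equation}
Note that $\omega_1(1\mapsto1)=B_0^*B_0=1_P$ and $B^{(m+1)}[Z]=B[Z]$.

\begin{lemma}\label{lem:omega}
Let $1\le t\le m$. If a linear map $\Psi$ on $\cX'_t$ takes values in $\cX_t$, then $\omega_{t+1}(\Psi)=\omega_t(\Psi|_{\cX'_{t-1}})$.
\end{lemma}

\begin{proof}
By linearity we may take $\Psi(b)=Z'^*bZ\ot1_{X_{t+1}}$, where $Z=Z_1\ot\dots\ot Z_t$ and $Z'=Z_1'\ot\dots\ot Z'_t$. Put $L=Z_tB_{t-1}\cdots Z_1B_0$, and define $L'$ similarly. The left-hand side is $\sum_x(\bra xB_tL')^*\bra xB_tL$, summed over a basis of $X_{t+1}$. The right-hand side is $\sum_y(\bra yL')^*\bra yL$, summed over a basis of $X'_t$. Since $B_t$ is an isometry, both equal $L'^*L$.
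\end{proof}

\subsubsection{Proof of Theorem \ref{thm:robust}}

\emph{Sufficiency} was proved in Subsection~\ref{sec:suff}.

\emph{Necessity.} Take a realization that is robust for $S$. Fix $U_D$, and write $A=A(U_D)$ and $\Gamma(V)=G(V\ot U_D)$ for $V\in\LL(I_S,O_S)$. We construct a flow for $\Gamma$.

By \eqref{eq:robust}, the operator $A_{oi}(U)$ is a matrix element of $U_S$ times a block of $A$. Cancelling a nonzero matrix element of $U_S$ in \eqref{eq:real}, we get
\[
B\bigl[J'^*(V\ot\ket o\bra i\ot\bra oA\ket i)J\bigr]=\bra oU_D\ket i\;G(V\ot\ket o\bra i)\ot\ket0
\]
for all basis vectors $\ket i\in I_D$, $\ket o\in O_D$. Summation over $i$ and $o$ gives $B[J'^*(V\ot A)J]=\Gamma(V)\ot\ket0$.

Identify $O_k$ with $I_k$, and use $J$ to regard $\LL(I_S)$ as a subalgebra of $\LL(X)$. With the isometry $R=J'^*(1\ot A)J$ we then have $J'^*(V\ot A)J=RV$. The operator $RU_S$ is a fragment for every $U_S$, and the gates after step $t$ cancel in $(RU_S)^*b\,RU_S$ when $b\in\cX'_t$. Thus
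\begin{gather}
U_S^*R^*\,\cX'_t\,RU_S\subseteq\cX_t\qquad\text{for all $U_S$ and }0\le t\le m,\label{eq:N1}\\
B[RV']^*B[RV]=\Gamma(V')^*\Gamma(V)\qquad\text{for all }V,V'\in\LL(I_S).\label{eq:N2}
\end{gather}

\emph{Step 1: the set of parties that have acted.}
Let $\cC_t$ be the $*$-algebra generated by the left-hand sides of \eqref{eq:N1} for all $U_S$. Then
\[
\CC1=\cC_0\subseteq\cC_1\subseteq\dots\subseteq\cC_m=\LL(X),\qquad\cC_t\subseteq\cX_t,
\]
and each $\cC_t$ is invariant under conjugation by all $U_S$. For $k\in S$, Lemma~\ref{lem:alg} gives a central projection $p_{t,k}\in\cC_t$ such that $p_{t,k}\LL(I_k)\subseteq\cC_t$ and $(1-p_{t,k})\cC_t$ commutes with $\LL(I_k)$.

The connected group of all $U_S$ permutes the finitely many central projections of $\cC_t$, so it fixes each of them. Hence every $p_{t,k}$ commutes with $\LL(I_S)$. The $p_{t,k}$ also commute with one another, because the algebras $\cC_t$ increase. For $x,y\in\LL(I_k)$ the operator $(1-p_{t,k})p_{t-1,k}\,x$ lies in $(1-p_{t,k})\cC_t$, so
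\[
(1-p_{t,k})\,p_{t-1,k}\,(xy-yx)=0 .
\]
Since $d_k\ge2$, it follows that $p_{t-1,k}\le p_{t,k}$. Also $p_{0,k}=0$ and $p_{m,k}=1$, as $\cC_0=\CC1$ and $\cC_m=\LL(X)$.

For $K\subseteq S$ define the central projection
\[
\Pi_{t,K}=\prod_{k\in K}p_{t,k}\prod_{k\in S\setminus K}(1-p_{t,k})\in\cC_t .
\]
We have shown:
\begin{itemize}
\item[(a)] $\sum_K\Pi_{t,K}=1$, $\ \Pi_{0,\varnothing}=\Pi_{m,S}=1$, and $\Pi_{t-1,H}\Pi_{t,K}=0$ unless $H\subseteq K$;
\item[(b)] $\Pi_{t,K}\,\LL(I_K)\subseteq\cC_t$;
\item[(c)] $\Pi_{t,K}\,\cC_t$ commutes with $\LL(I_{S\setminus K})$.
\end{itemize}

\emph{Step 2: a conservation law.}
As in \eqref{eq:gram}, identify $\LL(P)$-valued sesquilinear forms on $\LL(I_K)$ with operators on $P\ot N_K$. For $0\le t\le m$ and $V,V'\in\LL(I_K)$ put
\[
e_{t,K}(V',V)=\omega_{t+1}\bigl(\cX'_t\ni b\mapsto V'^*\,\Pi_{t,K}R^*bR\,V\bigr).
\]
The map in parentheses equals $b\mapsto(\Pi_{t,K}V')^*R^*bR\,(\Pi_{t,K}V)$. By (b), it takes values in $\cC_t\subseteq\cX_t$. By (a) and \eqref{eq:N2},
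\begin{equation}\label{eq:ends}
e_{0,K}=\delta_{K,\varnothing}\,1_P,\qquad e_{m,K}=\delta_{K,S}\,w,
\end{equation}
where $w$ is the Gram operator of $\Gamma$.

For $1\le t\le m$ and $H\subseteq K$, let $\Pi=\Pi_{t-1,H}\Pi_{t,K}$ and put
\[
q_{t,H,K}(V',V)=\omega_t\bigl(\cX'_{t-1}\ni b\mapsto V'^*\,\Pi R^*bR\,V\bigr),\qquad V,V'\in\LL(I_K).
\]
Here $\Pi$ commutes with $R^*bR\in\cC_{t-1}$, and $\Pi V,\Pi V'\in\cX_t$ by (b). The map $b\mapsto R^*bR$ from $\cX'_{t-1}$ to $\cX_t$ is completely positive, so it has the form $b\mapsto\sum_jZ_j^*bZ_j$. By \eqref{eq:omega},
\[
q_{t,H,K}(V',V)=\sum_jB^{(t)}[Z_j\Pi V']^*\,B^{(t)}[Z_j\Pi V].
\]
Thus $q_{t,H,K}$ is a sum of Gram operators, and it is positive. By (c), it does not change if $V$ and $V'$ are multiplied on the left by the same unitary on $I_{K\setminus H}$. It therefore commutes with all unitaries on $O_{K\setminus H}$, that is,
\[
q_{t,H,K}=f_{t,H,K}\ot1_{O_{K\setminus H}},\qquad f_{t,H,K}\ge0\ \text{ on }\ P\ot N_H\ot I_{K\setminus H}.
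\]

Lemma~\ref{lem:omega} and (a) give the first of the identities
\begin{equation}\label{eq:balance}
e_{t,K}=\sum_{H\subseteq K}f_{t,H,K}\ot1_{O_{K\setminus H}},\qquad
e_{t-1,H}=\sum_{K\supseteq H}\Tr_{I_{K\setminus H}}f_{t,H,K}.
\end{equation}
For the second, restrict the form $q_{t,H,K}$ to $V,V'\in\LL(I_H)$. This restriction is $\Tr_{I_{K\setminus H}}f_{t,H,K}$, because $\dbra1(x\ot1)\dket1=\Tr x$. Now sum over $K$ and use (a).

\emph{Step 3: the flow.}
Put $f_{H,K}=\sum_tf_{t,H,K}$ for $H\subsetneq K$. Compute $e_{t,K}-e_{t-1,K}$ from \eqref{eq:balance}. The terms $f_{t,K,K}$ cancel. Summing over $t$ and using \eqref{eq:ends}, we obtain
\begin{equation}\label{eq:long}
\delta_{K,\varnothing}\,1_P+\sum_{H\subsetneq K}f_{H,K}\ot1_{O_{K\setminus H}}
=\delta_{K,S}\,w+\sum_{K'\supsetneq K}\Tr_{I_{K'\setminus K}}f_{K,K'} .
\end{equation}
These are the flow equations, except that one arrow may add several parties. For each pair $H\subsetneq K$ choose a path $H=H_0\to H_1\to\dots\to H_r=K$ in $Q_S$, and assign to its arrow $H_{j-1}\to H_j$ the positive operator
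\[
\bigl(\Tr_{I_{K\setminus H_j}}f_{H,K}\bigr)\ot1_{O_{H_{j-1}\setminus H}} .
\]
At an inner vertex $H_j$, this path contributes the same operator $(\Tr_{I_{K\setminus H_j}}f_{H,K})\ot1_{O_{H_j\setminus H}}$ to $\inn(H_j)$ and to $\out(H_j)$. At its two ends it contributes the terms that occur in \eqref{eq:long}. Adding the contributions of all paths gives a flow for $\Gamma$. \qed

\subsubsection{Proof of Corollary \ref{cor}}

Part $(i)$ is the case $S=[n]$ of Theorem~\ref{thm:robust}. For the other parts, recall that the Gram operator of a circuit calling the parties in a fixed order satisfies the comb conditions of \cite{CDP}. These are the flow equations for a flow supported on one path of $Q_S$.

Every process with one party is such a circuit \cite{CDP}. Hence all reductions to one party are QC-QCs, which proves $(ii)$.

If $G$ is unitary, then $\dim P=\dim F$. The isometry of any reduction then acts between spaces of equal dimension, so the reduction is unitary. By \cite{BLO,YQSM}, for a unitary process $\Gamma$ with two parties there are orthogonal decompositions $P=P_1\oplus P_2$ and $F=F_1\oplus F_2$ such that $\Gamma=\Gamma_1\oplus\Gamma_2$, where $\Gamma_1,\Gamma_2$ are circuits calling the parties in the two opposite orders. The direct sum of their flows is a flow for $\Gamma$. This proves $(iii)$.

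QC-QCs violate no causal inequality \cite{WDAB}. The bipartite process of \cite{OCB} and the unitary extension of the tripartite Lugano process \cite{BW,AFNB} do. By $(i)$, neither has a realization that is robust for all its parties. This proves $(iv)$. \qed

\subsection{Classical processes: Proof of Theorem \ref{thm:classical}}\label{sec:class}

Let $f=f_1\times\dots\times f_n$ be the product of the permutations performed by the parties, and let $C=I\sqcup\{*\}$. The fragment has three steps, with $X_1=C$, $X_2=I\times I$ and $X_3=C$, and is given by
\[
R(f):(c,x_1,x_2,c')\mapsto(c,f(x_1),f(x_2),c').
\]
Let $J=J'$ exchange $c$ and $c'$ if $x_1\ne x_2$, and do nothing otherwise. Since $f$ is injective, $J$ commutes with $R(f)$. Take $x_1$ as the joint variable of the parties and $(c,x_2,c')$ as $Y$ and $Y'$. The conjugated fragment is then $f\ot A(f)$, where $A(f)$ applies $f$ to $x_2$.

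On input $p$, the environment sends $c=*$ to the first step and receives a value $e$.
\begin{itemize}
\item If $e=*$, it draws $(x,\phi)$ with probability $W(x,\phi\,|\,f(x),p)$, which is possible by \eqref{eq:cons}. It sends $(x,x)$ to the second step and $c'=x$ to the third.
\item If $e\in I$, it sends $(x,x)$ with $x=e$ to the second step and receives a pair $(o_1,o_2)$. It then draws $(c',\phi)$ with probability $W(c',\phi\,|\,o_1,p)$ and sends $c'$ to the third step.
\end{itemize}
In both cases $c'\in I$. The environment outputs $\phi$ and discards everything else.

It suffices to check \eqref{eq:split} for $V=\ket o\bra i$, for which $G(V)$ has the entries $W(i,\phi\,|\,o,p)$. The matrix $Z=J(V\ot A(f))J$ annihilates $(c,x,x,c')$ unless $x=i$, and
\[
Z:(c,i,i,c')\mapsto
\begin{cases}
(c,o,f(i),c')&\text{if }o=f(i),\\
(c',o,f(i),c)&\text{if }o\ne f(i).
\end{cases}
\]
By \eqref{eq:insert}, the $(\phi,p)$ entry of $B[Z]$ is the total weight of the runs of the environment that output $\phi$ and agree with this map. If $o=f(i)$, these runs have $e=c=*$ and $x=i$, and the weight is $W(i,\phi\,|\,f(i),p)$. If $o\ne f(i)$, they have $e=c'\in I$. Then $e=x=i$, $o_1=o$ and $c'=i$, and the weight is $W(i,\phi\,|\,o,p)$. Hence $B[Z]=G(V)$ in both cases. The proof of Lemma~\ref{lem:split}, with $D=[n]$, applies to stochastic gates without change and gives the realization. \qed

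\end{document}
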